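\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amscd, fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ER}{\mathbb{ER}}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\hp}{\mathbb{HP}^\infty}
\newcommand{\vhat}{\widehat{v}}
\newcommand{\uhat}{\widehat{u}}
\newcommand{\ubar}{\widehat{u}^{\ast}}
\newcommand{\uub}{\uhat\ubar}
\newcommand{\phat}{\widehat{p}}
\newcommand{\Nr}{N_*^{\mathrm{res}}}
\newcommand{\imnr}{\mathrm{im}(N_*^{\mathrm{res}})}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Bb}{\overline{B}}
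\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\pagestyle{plain}

\title{A Gysin sequence for the Real Johnson-Wilson cohomology of $\cp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lorman's description of $ER(n)^*(\cp)$, for all $n$ and in all degrees. It is read off from the Gysin sequence of an equivariant form of the bundle $S^2\to\cp\to\hp$, whose Euler class we identify.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Fix $n\geq 1$. The $2$-primary Johnson-Wilson theory $E(n)$ has coefficient ring
$$E(n)^*=\ZZ_{(2)}[v_1,\dots,v_{n-1},v_n^{\pm1}],\qquad |v_k|=-2(2^k-1),$$
and its formal group law $F$ satisfies
\begin{equation}\label{eq:2series}
[2]_F(u)=2u+_Fv_1u^2+_F\dots+_Fv_nu^{2^n}.
\end{equation}
Hu and Kriz \cite{HK01} used complex conjugation to refine $E(n)$ to a genuine $C_2$-spectrum $\ER(n)$. Its fixed point spectrum is written $ER(n)$, and $ER(1)=KO_{(2)}$. Kitchloo and Wilson \cite{KW07} related the two theories by a fibration
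$$\Sigma^{\lambda}ER(n)\xrightarrow{\ x\ }ER(n)\xrightarrow{\ r\ }E(n),\qquad \lambda=2(2^n-1)^2-1.$$
The associated Bockstein spectral sequence is the usual means of computing with $ER(n)$.

The groups $KO^*(\cp)$ and their products were worked out by Sanderson \cite{San64}, Fujii \cite{Fuj67} and Yamaguchi \cite{Yam07}. Lorman \cite{Lor16} determined $ER(n)^*(\cp)$ for every $n$. He calculates the $E_2$-page of the Bockstein spectral sequence and divides it by a module of norms. He controls the later pages by a Landweber flatness argument resting on \cite{HS05, KW15}, and then solves the extension problems. We know of no other proof for general $n$. The later work of Kitchloo, Lorman and Wilson at $n=2$, on $\mathbb{CP}^k$, on products of $\cp$ and on $BU(k)$, also proceeds through spectral sequences \cite{KLW18a, KLW18c}. Here we derive Lorman's theorem by comparing two long exact sequences.

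We use the notation of \cite{Lor16}. The space $\cp$ carries the trivial action, $L$ is its tautological line bundle, and $u=c_1(L)\in E(n)^2(\cp)$. Put
$$\vhat_k=v_kv_n^{-(2^k-1)(2^n-1)},\qquad \uhat=v_n^{2^n-1}u,\qquad \ubar=v_n^{2^n-1}[-1]_F(u).$$
The last two classes have degree $1-\lambda$. Their product lifts to the Pontryagin class $\phat_1\in ER(n)^{2(1-\lambda)}(\cp)$, whose definition is recalled in section \ref{sec:3}. Let $c$ be the involution on $E(n)$-cohomology, and let $N_*:E(n)^*(\cp)\to ER(n)^*(\cp)$ be the norm (that is, the transfer), so that $rN_*(z)=z+c(z)$. The \emph{restricted norm} $\Nr$ is the restriction of $N_*$ to
$$\ZZ_{(2)}[\vhat_1,\dots,\vhat_{n-1},v_n^{\pm2}][[\uub]]\{\uhat,v_n\uhat\}=E(n)^*[[\uub]]\cdot\uhat .$$
Power series rings are understood in the graded sense.

\begin{thm}[Lorman]\label{thm:SES}
There is exactly one series $\xi(\phat_1)\in ER(n)^*[[\phat_1]]$ of degree $1-\lambda$ whose image in $E(n)^*(\cp)$ is $\uhat+\ubar$. Its image in $ER(n)^*(\cp)$ is $N_*(\uhat)$, and we have an exact sequence of $ER(n)^*$-modules
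$$0\longrightarrow\imnr\longrightarrow ER(n)^*(\cp)\longrightarrow\frac{ER(n)^*[[\phat_1]]}{(\xi(\phat_1))}\longrightarrow0,$$
in which the surjection takes each power series in $\phat_1$ to its residue class.
\end{thm}

The idea is to realize $ER(n)^*[[\phat_1]]$ as the cohomology of a $C_2$-space, namely $\hp$ with the involution given by conjugation by $i$. Up to an equivariant map that $\ER(n)$ sees as an equivalence, $\cp$ is a $2$-sphere bundle over this space. We show that the bundle is orientable, with Euler class
$$e=x\cdot\xi(\phat_1).$$
Since $\xi(\phat_1)$ is not a zero divisor, $e$ and $x$ have the same annihilator. The theorem then follows by the snake lemma.

\begin{remark}
The only calculation of $\ER(n)$-cohomology that we quote is that of a point, which \cite{Lor16} also takes as given. We need just the features listed in Theorem \ref{thm:coeff}. No result of \cite{Lor16} is assumed.
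\end{remark}

\begin{remark}
The class $\phat_1$, the basis $\{1,\uhat\}$ in Lemma \ref{lemma:hp}, and the use of the norm to name classes and multiply them are Lorman's ideas. The shift into integer degrees by the unit $y$ comes from \cite{KW07}. Lifting classes along representation cells, and checking equivalences on underlying spectra, are standard devices in Real-oriented homotopy theory; see \cite{HM17, KLW17}, and \cite{Bal24} for a related use of cofiber sequences in the case of $\mathbb{RP}^\infty$. What we add is the use of the sphere bundle and the identification of its Euler class.
\end{remark}

Section \ref{sec:2} lists the background. Section \ref{sec:3} constructs the Gysin sequence, and section \ref{sec:4} computes the Euler class. Theorem \ref{thm:SES} is proved in section \ref{sec:5}, and the ring structure is deduced in section \ref{sec:6}. Some standard properties of the norm are verified in the appendix.

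\section{$\ER(n)$ and the Bockstein sequence}\label{sec:2}

From now on we abbreviate $\EE=\ER(n)$ and $E=E(n)$. Let $\alpha$ be the sign representation and $\rho=1+\alpha$. For a $C_2$-space $X$, we write $\EE^\star(X)$ for the $RO(C_2)$-graded cohomology, $\EE^*(X)$ for its integer graded part, and $r:\EE^{k+l\alpha}(X)\to E^{k+l}(X)$ for the forgetful map. If the action on $X$ is trivial, then $\EE^*(X)=ER(n)^*(X)$.

By \cite[Theorems 1.1 and 1.2]{KLW18b}, there is a product $\EE\wedge\EE\to\EE$ which makes $\EE^\star(-)$ a cohomology theory on $C_2$-spaces with values in graded commutative rings. Both $r$ and the map from Real cobordism are multiplicative. In particular, Real vector bundles have Chern classes $c_k\in\EE^{k\rho}(X)$ lifting the usual ones \cite{HK01}. Let $a\in\EE^\alpha$ be the class of the inclusion $S^0\to S^\alpha$.

\begin{thm}[{\cite{HK01}, \cite[\S4]{KW07}}]\label{thm:coeff}
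\leavevmode
\begin{enumerate}[(i)]
\item $\EE$ is cofree: the map $\EE\to F(EC_{2+},\EE)$ is an equivalence.
\item For all $k$, the map $r:\EE^{k\rho}\to E^{2k}$ is bijective and $\EE^{k\rho+1}=0$.
\item There is a unit $y\in\EE^{-\lambda-\alpha}$ with $r(y)=v_n^{2^n-1}$, and $x=ay$.
\item $\EE^\star$ is a finitely generated commutative $\ZZ_{(2)}$-algebra, and $2a=0$.
\end{enumerate}
\end{thm}

\begin{remark}
Property (ii) is called strong evenness in \cite{HM17}. It can be read from the presentation in \cite[\S4]{KW07}. Over the diagonal subring $\ZZ_{(2)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$, the coefficients are spanned by classes $a^mv_k\sigma^{l2^{k+1}}$ with $0\leq k\leq n$, $0\leq m<2^{k+1}-1$ and $l\in\ZZ$. Modulo $\rho$, such a class has homological degree $m-l2^{k+2}$. This is never $-1$, and it is $0$ only if $m=l=0$.
\end{remark}

We note three consequences. By (i), the spectra $F(X,\EE)$ are cofree, so a map between finite sums of their suspensions is an equivalence as soon as its underlying map is. By (ii) and (iii), multiplying by $y^k$ shows that
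\begin{equation}\label{eq:lift}
r:ER(n)^{k(1-\lambda)}\longrightarrow E^{k(1-\lambda)}\quad\text{is bijective for all }k.
\end{equation}
By (iv), $ER(n)^*$ is Noetherian, since each of its ideals $I$ equals $I\EE^\star\cap ER(n)^*$.

Set $w=r(y^{-1})=v_n^{1-2^n}$, so that $u=w\uhat$. The following standard facts are checked in the appendix.

\begin{prop}\label{prop:norm}
Let $X$ be a $C_2$-space.
\begin{enumerate}[(a)]
\item The norm $N_*:E^*(X)\to\EE^*(X)$ commutes with pullbacks and with coboundary maps, and $rN_*=1+c$. It is linear over $\EE$-cohomology: $N_*(z\cdot r(b))=N_*(z)\cdot b$, where $b$ may also be a relative class.
\item With $\partial(z)=N_*(wz)$, the following sequence is exact:
$$\EE^*(X)\xrightarrow{\ x\ }\EE^*(X)\xrightarrow{\ r\ }E^*(X)\xrightarrow{\ \partial\ }\EE^*(X)\xrightarrow{\ x\ }\EE^*(X).$$
Moreover $\partial=\pm y^{-1}t^*$, where $t:S^{\alpha-1}\to C_{2+}$ is the fiber of $C_{2+}\to S^0$.
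\item In $E^*(\cp)$ we have $c(\uhat)=\ubar$.
\end{enumerate}
\end{prop}

\section{The Gysin sequence for $\cp\to\hp$}\label{sec:3}

Regard $\HH^\infty$ as a right vector space, with unit sphere $S(\HH^\infty)$, and consider
$$\pi:Z=S(\HH^\infty)/U(1)\longrightarrow S(\HH^\infty)/Sp(1)=\hp .$$
Left multiplication by $i$ induces an involution of each space. The subspace $\cp=S(\CC^\infty)/U(1)$ of $Z$ is fixed pointwise. Its inclusion is a nonequivariant equivalence, because both spheres are contractible. Since $\EE$ is cofree, we may identify the cohomology of $Z$ with that of $\cp$. We write
\begin{align*}
A&=\EE^*(\hp), & B&=\EE^*(Z)=ER(n)^*(\cp),\\
\Ab&=E^*(\hp), & \Bb&=E^*(Z)=E^*[[\uhat]].
\end{align*}

The tautological quaternionic line bundle $V$ on $\hp$ is a complex $2$-plane bundle. The antilinear involution $v\mapsto ivj$ makes it a Real bundle, and we define
$$\phat_1=y^2c_2(V)\in A^{2(1-\lambda)}.$$
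Over $\cp$ we have $V=L\oplus Lj$, and the involution exchanges the two summands. So $V$ restricts to the Real bundle $L\otimes_{\mathbb R}\CC$. Hence $\pi^*\phat_1$ is the pullback of $y^2c_2$ along $BSO(2)\to BU(2)$, which is how $\phat_1$ is defined in \cite{Lor16}.

\begin{lemma}\label{lemma:hp}
\leavevmode
\begin{enumerate}[(i)]
\item The map $\pi^*$ sends $r(\phat_1)$ to $\uub$ and identifies $\Ab$ with the subring $E^*[[\uub]]$ of $\Bb$. As an $\Ab$-module, $\Bb$ is free on $1$ and $\uhat$.
\item $A=ER(n)^*[[\phat_1]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As for any complex oriented theory, $E^*(\mathbb{HP}^m)=E^*[c_2]/(c_2^{m+1})$ and $\Ab=E^*[[c_2]]$. We have $\pi^*c_2=c_2(L\oplus\overline L)=u\cdot[-1]_F(u)$. The remaining claims hold because $\uub\equiv-\uhat^2$ modulo $\uhat^3$.

(ii) Multiplication by $1,\phat_1,\dots,\phat_1^{\,m}$ defines a map
$$\bigvee_{k=0}^m\Sigma^{-2k(1-\lambda)}\EE\longrightarrow F(\mathbb{HP}^m_+,\EE).$$
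It is an underlying equivalence, hence an equivalence, so these powers form a basis of $\EE^*(\mathbb{HP}^m)$. The coordinates of $\phat_1^{\,m+1}$ in this basis are killed by $r$, so they vanish by \eqref{eq:lift}. Thus $\EE^*(\mathbb{HP}^m)=ER(n)^*[\phat_1]/(\phat_1^{\,m+1})$, and the Milnor sequence gives the result.
\end{proof}

The space $Z$ is the sphere bundle of $S(\HH^\infty)\times_{Sp(1)}\mathrm{Im}\,\HH$, where $Sp(1)$ acts on the imaginary quaternions by conjugation and $C_2$ acts by $[v,\theta]\mapsto[iv,\theta]$. The identification is $[v]\mapsto[v,i]$. Let $T$ be the Thom space and $s$ the zero section. We have a cofiber sequence
$$Z_+\xrightarrow{\ \pi\ }\hp_+\xrightarrow{\ s\ }T,$$
whose coboundary map we denote by $\delta$.

\begin{lemma}\label{lemma:thom}
There is a class $U\in\widetilde\EE^{1-2\lambda}(T)$ with $r(U)=\delta(w^{-1}\uhat)$, and $\widetilde\EE^*(T)$ is the free $A$-module on $U$.
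\end{lemma}

\begin{proof}
Let $T_m$ be the part of $T$ over $\mathbb{HP}^m$, and let $T_{-1}$ be the base point. The top cell of $\mathbb{HP}^m$ is parametrized by $\chi(q)=(q,\sqrt{1-|q|^2})$, for $q$ in the unit disk of $\HH^m$. Since $i\chi(q)=\chi(iqi^{-1})i$, the map $(q,\theta)\mapsto[\chi(q),\theta]$ is equivariant when $C_2$ conjugates both $q$ and $\theta$ by $i$. Under this action $\HH\cong2\rho$ and $\mathrm{Im}\,\HH\cong1+2\alpha$. So $T_m$ is obtained from $T_{m-1}$ by attaching one cell, with
$$T_m/T_{m-1}\cong S^{1+2\alpha+2m\rho}.$$
This gives a commutative diagram with exact rows
$$\begin{CD}
@. \EE^{-2m\rho} @>>> \widetilde\EE^{1+2\alpha}(T_m) @>>> \widetilde\EE^{1+2\alpha}(T_{m-1}) @>>> 0\\
@. @V{\cong}VV @VrVV @VrVV @.\\
0 @>>> E^{-4m} @>>> \widetilde E^{3}(T_m) @>>> \widetilde E^{3}(T_{m-1}) @>>> 0.
\end{CD}$$
The upper zero and the isomorphism come from Theorem \ref{thm:coeff}(ii). The lower zeros come from the fact that all the cells have odd dimension. By induction the middle map is bijective for every $m$. The Milnor sequence now shows that $\widetilde\EE^{1+2\alpha}(T)$ surjects onto $\lim_m\widetilde E^3(T_m)=\widetilde E^3(T)$. Lift $\delta(u)$ and multiply by $y^2$ to obtain $U$.

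By Lemma \ref{lemma:hp}(i), $\delta$ identifies $\Bb/\Ab$ with $\widetilde E^*(T)$, which is therefore free over $\Ab$ on $r(U)$. So multiplication by $U$ is an underlying equivalence $F(\hp_+,\EE)\to F(T,\Sigma^{1-2\lambda}\EE)$, and hence an equivalence.
\end{proof}

Define the Euler class by $e=s^*U\in A$, and define $\pi_!:B\to A$ by $\delta(b)=\pi_!(b)U$. The long exact sequence of the cofibration becomes the Gysin sequence
\begin{equation}\label{eq:gysin}
A\xrightarrow{\ e\ }A\xrightarrow{\ \pi^*\ }B\xrightarrow{\ \pi_!\ }A\xrightarrow{\ e\ }A.
\end{equation}

\section{Computing the Euler class}\label{sec:4}

One map of cofiber sequences produces the series $\xi$, together with both of the relations we need.

\begin{prop}\label{prop:euler}
There is a class $\xi\in A^{1-\lambda}$ such that
$$\pi^*\xi=N_*(\uhat)\qquad\text{and}\qquad e=x\xi.$$
It is the only class in $A^{1-\lambda}$ whose image in $\Bb$ is $\uhat+\ubar$.
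\end{prop}

\begin{proof}
Write $M(X)=F(X,\Sigma^{-2\lambda}\EE)$. The class $z=w^{-1}\uhat\in E^{-2\lambda}(Z)$ is the same thing as an equivariant map $C_{2+}\to M(Z_+)$. Consider the diagram
$$\begin{CD}
S^{\alpha-1} @>{t}>> C_{2+} @>>> S^0 @>{\pm a}>> S^\alpha\\
@V{\zeta}VV @V{z}VV @V{U}VV @VV{\Sigma\zeta}V\\
M(\hp_+) @>{\pi^*}>> M(Z_+) @>{\delta}>> \Sigma M(T) @>{\pm s^*}>> \Sigma M(\hp_+),
\end{CD}$$
whose rows are cofiber sequences of $C_2$-spectra. The middle square commutes because $r(U)=\delta(z)$. Therefore there is a map $\zeta$ making the other two squares commute. As a class in $\EE^{1-2\lambda-\alpha}(\hp)$, it satisfies $\pi^*\zeta=t^*z$ and $a\zeta=\pm e$.

Put $\xi=\pm y^{-1}\zeta$, with the sign from Proposition \ref{prop:norm}(b). Then $\pi^*\xi=\partial(z)=N_*(\uhat)$ and $e=\pm x\xi$. The last sign is immaterial since $2x=0$.

The image of $\xi$ in $\Bb$ is $rN_*(\uhat)=\uhat+\ubar$. For uniqueness, note that $r$ is injective on $A^{1-\lambda}$, by \eqref{eq:lift} applied to each coefficient, and that $\pi^*$ is injective on $\Ab$.
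\end{proof}

Thus $\xi=\sum_k\xi_k\phat_1^{\,k}$ is the series $\xi(\phat_1)$ of Theorem \ref{thm:SES}.

\begin{lemma}\label{lemma:regular}
Multiplication by $\xi$ is injective on $A$.
\end{lemma}

\begin{proof}
We first show that the $r(\xi_k)$ generate the unit ideal of $E^*$. If not, they all vanish in some quotient field of $E^*$. Over that field $\uhat+\ubar=0$, that is, $[-1]_F(u)=-u$. Since $[2]_F$ commutes with $[-1]_F$, the series $[2]_F(u)$ is then odd if the characteristic is not $2$. If the characteristic is $2$, then $[-1]_F(u)=u$ and so $[2]_F(u)=0$. In both cases $[2]_F(u)$ contains no even power of $u$. Now let $l\geq1$ be least such that $v_l\neq0$ in the field; it exists because $v_n$ is a unit. By \eqref{eq:2series} the coefficient of $u^{2^l}$ is $v_l$, a contradiction.

So $1$ is a finite sum $\sum b_kr(\xi_k)$, and we may take $b_k\in E^{(2k-1)(1-\lambda)}$. By \eqref{eq:lift} this relation lifts, and the $\xi_k$ generate the unit ideal of $R=ER(n)^*$.

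The rest is a known fact about power series over a Noetherian ring (compare \cite{Fie71}). The module $R$ has a finite filtration with quotients $R/\mathfrak p$, for homogeneous primes $\mathfrak p$. Hence $A$ has a finite filtration with quotients $(R/\mathfrak p)[[\phat_1]]$. Each of these is a domain in which $\xi\neq0$, so $\xi$ acts injectively on each of them, and hence on $A$.
\end{proof}

\section{The image of the norm}\label{sec:5}

Define $\nu:\Ab\to B$ by $\nu(g)=N_*(g\uhat)$. This map is $A$-linear, and its image is $\imnr$ by Lemma \ref{lemma:hp}(i).

\begin{proof}[Proof of Theorem \ref{thm:SES}]
Proposition \ref{prop:euler} contains the assertions about $\xi$, so only the exact sequence remains. Consider
$$\begin{CD}
0 @>>> A/(x) @>{r}>> \Ab @>{\partial}>> \Ann_A(x) @>>> 0\\
@. @V{\xi}VV @V{\nu}VV @| @.\\
0 @>>> A/(x\xi) @>{\pi^*}>> B @>{\pi_!}>> \Ann_A(x\xi) @>>> 0.
\end{CD}$$
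The top row is Proposition \ref{prop:norm}(b) for $X=\hp$. The bottom row is the Gysin sequence \eqref{eq:gysin} with $e=x\xi$. The two annihilators are equal by Lemma \ref{lemma:regular}. The squares commute by Proposition \ref{prop:norm}(a): for $f\in A$ and $g\in\Ab$,
\begin{align*}
\nu(r(f))&=\pi^*(f)\,N_*(\uhat)=\pi^*(f\xi),\\
\delta\nu(g)&=N_*(g\,\delta(\uhat))=N_*(wg\cdot r(U))=\partial(g)\,U.
\end{align*}
The left vertical map is injective by Lemma \ref{lemma:regular}, and its cokernel is $A/(\xi)$. By the snake lemma, $\nu$ is injective and $\pi^*$ induces an isomorphism of $A$-modules
$$ER(n)^*[[\phat_1]]/(\xi)\xrightarrow{\ \cong\ }ER(n)^*(\cp)/\imnr .$$
Its inverse supplies the surjection in the statement.
\end{proof}

\begin{remark}
The diagram also shows that $\imnr$ is isomorphic to $E(n)^*[[\uub]]$, shifted in degree by $1-\lambda$, and that the kernel of $ER(n)^*[[\phat_1]]\to ER(n)^*(\cp)$ is the principal ideal $(x\xi)$.
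\end{remark}

\section{Multiplicative structure}\label{sec:6}

The extension and the products, which are also determined in \cite{Lor16}, now follow quickly. Under the identifications of Lemma \ref{lemma:hp}, the maps $r$, $c$ and $N_*$ for $\hp$ act one coefficient at a time.

\begin{thm}\label{thm:ring}
The map $(f,g)\mapsto\pi^*f+\nu(g)$ induces an isomorphism of $A$-modules
$$\frac{A\oplus\Ab}{\{(f\xi,-r(f)):f\in A\}}\xrightarrow{\ \cong\ }ER(n)^*(\cp).$$
The $A$-algebra structure is determined by
$$\nu(g)\nu(h)=\nu\big(r(\xi)gh\big)+\pi^*\big(\phat_1N_*(g\,c(h)-gh)\big).$$
\end{thm}

\begin{proof}
The relations hold by the left square in section \ref{sec:5}, and the map is onto by Theorem \ref{thm:SES}. Suppose $\pi^*f'+\nu(g)=0$. The same theorem gives $f'=f\xi$ for some $f$. Then $\nu(r(f)+g)=0$, and so $g=-r(f)$. Finally,
$$\nu(g)\nu(h)=N_*\big(g\uhat\cdot r\nu(h)\big)=N_*\big(gh\,\uhat^2+g\,c(h)\,\uub\big),$$
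and we substitute $\uhat^2=r(\xi)\uhat-\uub$.
\end{proof}

\section{Appendix}

For any $C_2$-spectrum $M$, the transfer $S^0\to C_{2+}$ induces a map $N_*$ from the underlying homotopy of $M$ to its equivariant homotopy. It is natural in $M$ and satisfies $rN_*=1+c$; see \cite{LMS86}. The norm in \cite{Lor16} is defined through the Adams isomorphism. On the bottom cell $C_{2+}\wedge M$ of $EC_{2+}\wedge M$ this is the Wirthm\"uller isomorphism, so that norm is the transfer.

\begin{proof}[Proof of Proposition \ref{prop:norm}]
(a) Pullbacks, coboundaries and multiplication by a fixed equivariant class $b$ are all induced by maps of $C_2$-spectra. They therefore commute with the transfer.

(b) The cofiber sequence $S^{\alpha-1}\to C_{2+}\to S^0\to S^\alpha$ gives the exact sequence
$$\EE^{k-\alpha}(X)\xrightarrow{\ a\ }\EE^{k}(X)\xrightarrow{\ r\ }E^k(X)\xrightarrow{\ t^*\ }\EE^{k+1-\alpha}(X)\xrightarrow{\ a\ }\EE^{k+1}(X).$$
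Up to sign, $\Sigma t$ is the collapse $S^\alpha\to S^\alpha/S^0$. This is the Pontryagin-Thom map of the embedding $C_2=\{\pm1\}\subset\alpha$, which defines the transfer. So $t^*$ is, up to sign, the transfer of $\Sigma^{1-\alpha}F(X_+,\EE)$. Naturality under multiplication by $y^{-1}$ gives $y^{-1}t^*(z)=\pm N_*(wz)$. Using the unit $y$ to move the first and fourth terms into integer degrees, as in \cite{KW07}, turns $a$ into $x$ and $t^*$ into $\pm\partial$.

(c) The product of $y$ with the Real orientation is a map $\cp\to\Sigma^{1-\lambda}\EE$ with underlying class $\uhat$, and it is equivariant for complex conjugation on $\cp$. So $c(\uhat)$ is the pullback of $\uhat$ along complex conjugation, which is $v_n^{2^n-1}c_1(\overline L)=\ubar$.
\end{proof}

\end{document}
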